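\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Mat}{\operatorname{Mat}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Kuga varieties and semipositive forms]{Kuga varieties and semipositive forms of numerical dimension one}
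\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega$ be a smooth, closed, semipositive $(1,1)$-form on a compact K\"ahler manifold, whose class has numerical dimension one. The kernel of $\omega$ defines a foliation by complex hypersurfaces. Koike proved that there is a holomorphic such foliation, on a nonempty open set, whenever the class has a second smooth semipositive representative. We show that this hypothesis cannot be removed. In every dimension $n\geq 2$, we construct a projective manifold and a real-analytic form $\omega$ whose foliation is holomorphic on no open set, and is not even topologically conjugate to a holomorphic foliation. The form $\omega$ is the only closed positive current in its class, and the foliation is ergodic. The forms are Betti forms with real coefficients on Kuga varieties over a compact Shimura curve. They come in families of arbitrarily large dimension, and we compute their intersection numbers.
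\end{abstract}

\maketitle

\section{Introduction}

Suppose $X$ is a connected compact K\"ahler manifold of dimension $n\geq 2$. A class $\alpha\in H^{1,1}(X,\R)$ is {\bf semipositive} if it contains a smooth form $\omega\geq 0$. Such a class has {\bf numerical dimension one} if $\alpha\neq 0$ and $\alpha^2=0$. In that case $\omega\wedge\omega=0$ at every point. On the open set $U_\omega=\{\omega\neq 0\}$, the kernel of $\omega$ is then tangent to a smooth foliation $\cF_\omega$ whose leaves are complex hypersurfaces. This is the Monge--Amp\`ere foliation of $\omega$ \cite{BK}.

The leaves of a locally defined Monge--Amp\`ere foliation need not vary holomorphically. This article settles the question of whether they must do so when $X$ is compact.

\subsection{Semipositive classes and their foliations}
The closest earlier result is due to Koike \cite[Theorem 1.1]{Koike}. Assume that $\alpha$ has numerical dimension one and contains {\em at least two} smooth semipositive forms. He proved that the complement of a proper closed subset of $X$ then carries a holomorphic foliation of codimension one, and that every such form vanishes on its leaves.

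Koike's theorem leaves open the classes with exactly one semipositive representative. The familiar examples of these, such as irrational linear forms on tori and the tautological forms on irreducible quotients of the bidisk, also have holomorphic foliations. We prove that the conclusion nevertheless fails in general, already on projective surfaces.

\begin{theorem}\label{main}
For every $n\geq 2$, there exist a smooth connected projective variety $X$ of dimension $n$ and a nonzero, real-analytic, closed, semipositive $(1,1)$-form $\omega$ on $X$, with $\omega\wedge\omega=0$ and $[\omega]\in \NS(X)\otimes\R$, for which the following hold.
\begin{enumerate}
\item No nonempty open subset of $X$ carries a holomorphic foliation of codimension one on whose leaves $\omega$ vanishes.
\item No homeomorphism from $U_\omega$ to a complex manifold takes $\cF_\omega$ to a holomorphic foliation.
\item The form $\omega$ is the only closed positive current in its class.
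\item The foliation $\cF_\omega$ is ergodic, and almost every point of $X$ lies on a dense leaf.
\end{enumerate}
For $n\geq 3$, the form $\omega$ can be chosen without zeros.
\end{theorem}

\noindent
Here {\bf ergodic} means that every Borel set which is a union of leaves has zero or full Lebesgue measure in $X$.

\subsection{Motivation and context}
Semipositivity is a strong restriction on a nef class of numerical dimension one. For the class of a smooth hypersurface with unitary flat normal bundle, it is equivalent to the existence of a holomorphic foliation near the hypersurface which has it as a leaf, with unitary linear holonomy \cite[Corollary 1.5]{Koike}. This extends Brunella's work on the blow-up of the plane at nine points \cite{Brunella}. See \cite{Koike2} and \cite{CFSTZ} for recent work on effective divisors and on anticanonical classes of surfaces. For the expanded and contracted classes of a K3 automorphism of positive entropy, semipositivity forces the automorphism to be a Kummer example, so that the foliations come from linear foliations on a torus \cite{CD, FT}. The survey \cite{Tosatti} gives further background. Theorem \ref{main} shows that, in general, semipositivity alone does not produce a holomorphic foliation.

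Non-holomorphic examples are well known if one gives up compactness or numerical dimension one. The Betti form of a polarized family of abelian varieties is semipositive, and its kernel is not holomorphic unless the family is isotrivial; see \cite{Mok} and \cite[\S2]{CGHX} for these forms. The rank of the Betti form is the dimension of the fibers. Rank one therefore calls for a family of elliptic curves, and a non-isotrivial family of elliptic curves over a compact base has singular fibers. McMullen's foliations by complex geodesics \cite{McMullen} likewise live on non-compact surfaces. To our knowledge, Theorem \ref{main} gives the first examples of rank one on compact K\"ahler manifolds.

Like Koike's theorem, Theorem \ref{main} concerns real classes. Our classes are not proportional to rational ones (Remark \ref{irrational}), and we do not decide whether the first Chern class of a line bundle can behave in the same way.

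\subsection{Betti forms with real coefficients and proof strategy}
DeMarco and Mavraki showed that real linear combinations of Betti coordinates on an elliptic surface still give the curvature forms of semipositively metrized $\R$-divisors of self-intersection zero \cite[\S3 and Proposition 7.1]{DM}. We apply this passage to real coefficients to a family of abelian varieties with quaternionic multiplication. Over $\R$, the homology of such a family splits into local systems of rank two, each of which behaves like the homology of a family of elliptic curves. No such splitting exists over $\Q$, and this allows the base to be compact.

For each even $g\geq 2$, we recall in Section \ref{Kuga section} the construction of a Kuga variety $\cA\to B$ of relative dimension $g$ over a compact curve, with a K\"ahler form $\kappa$ of rational class. We attach a form $\omega_v$ on $\cA$ to each vector $v\in\R^g$. By a {\bf linear section} of $\cA$, we mean either $\cA$ itself or a smooth complete intersection of ample divisors whose classes are proportional to $[\kappa]$.

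\begin{theorem}\label{family}
Let $X$ be a linear section of $\cA$ of dimension $n\geq 2$. For every nonzero $v\in\R^g$, the restriction of $\omega_v$ to $X$ is a nonzero, real-analytic, closed, semipositive $(1,1)$-form of square zero. Its class $\alpha_v$ lies in $\NS(X)\otimes\R$, and the form satisfies {\rm (1), (3)} and {\rm (4)} of Theorem \ref{main}. Moreover,
\begin{equation}\label{Gram}
\alpha_u\cdot\alpha_v\cdot[\kappa]^{n-2}\;=\;\frac{\int_X\kappa^n}{g(g+1)}\,\Big(|u|^2|v|^2-\langle u,v\rangle^2\Big)
\end{equation}
for all $u,v\in\R^g$.
\end{theorem}

\noindent
In particular, a single projective surface can carry a family of such classes whose rays are distinct and parametrized by $\mathbb{RP}^{g-1}$. Formula \eqref{Gram} may be compared with the two-sided bound for arithmetic intersection numbers in \cite[Theorem 1.1]{DM}.

The uniqueness and ergodicity statements come from a general criterion. Near a point of $U_\omega$, the kernel of $\omega$ is the kernel of a smooth, nowhere vanishing $(1,0)$-form $\eta$. We say that $\omega$ is {\bf twisted} at the point if $\eta\wedge\dbar\eta\neq 0$ there. This does not depend on $\eta$, because replacing $\eta$ by $h\eta$ multiplies $\eta\wedge\dbar\eta$ by $h^2$.

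\begin{theorem}\label{rigid}
Let $X$ be a connected compact K\"ahler manifold of dimension $n\geq 2$, and let $\omega$ be a smooth, closed, semipositive $(1,1)$-form whose class has numerical dimension one. Suppose that almost every point of $X$ is a point of $U_\omega$ at which $\omega$ is twisted. Then $\omega$ satisfies {\rm (1), (3)} and {\rm (4)} of Theorem \ref{main}.
\end{theorem}

\noindent
The idea that a second potential must be constant along the leaves, and then constrains the foliation, is due to Koike in the smooth case \cite[\S3]{Koike}. We need it for arbitrary closed positive currents.

\subsection{Example}
Take $g=2$. Then $\cA$ is a smooth projective threefold with universal cover $\Hyp\times\C^2$, where $\Hyp$ is the upper half plane. In the coordinates $(\tau,z_1,z_2)$, the form attached to $v=(1,0)$ is
$$\omega=\frac{i}{2\Im\tau}\left(dz_1-\frac{\Im z_1}{\Im\tau}\,d\tau\right)\wedge\left(d\bar z_1-\frac{\Im z_1}{\Im\tau}\,d\bar\tau\right).$$
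Its leaves are the images of the hypersurfaces $z_1=a+b\tau$, with $a$ and $b$ real. Restricting $\omega$ to any two-dimensional linear section gives a projective surface on which the Monge--Amp\`ere foliation is nowhere holomorphic.

\subsection{Outline of the article}
Theorem \ref{rigid} is proved in Section \ref{twisted section}. Section \ref{Kuga section} constructs the variety $\cA$ and the forms $\omega_v$. In Section \ref{intersection section}, we compute intersection numbers and use them to show that the forms remain twisted on every linear section. Section \ref{holonomy section} treats holonomy, and Section \ref{final section} completes the proofs of Theorems \ref{main} and \ref{family}.

\section{Twisted forms and rigidity}\label{twisted section}

In this section, we prove Theorem \ref{rigid}. We fix $X$ and $\omega$ as in that theorem, write $\alpha=[\omega]$, and let $\kappa$ be any K\"ahler form on $X$. The form $\omega^2\wedge\kappa^{n-2}$ is nonnegative and has integral zero, so $\omega$ has rank at most one everywhere. Locally on $U_\omega$, it is therefore a positive multiple of $i\,\eta\wedge\bar\eta$, with $\eta$ as in the introduction.

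\subsection{Holomorphic foliations}

\begin{lemma}\label{no foliation}
No nonempty open set $W\subset X$ carries a holomorphic foliation of codimension one on whose leaves $\omega$ vanishes.
\end{lemma}

\begin{proof}
Suppose there is such a foliation, possibly singular. The twisted points form a dense open set. After shrinking $W$, we may assume that $\omega$ is twisted on $W$ and that the foliation is defined by a nowhere vanishing holomorphic $1$-form $\sigma$. Since $i\,\eta\wedge\bar\eta$ vanishes on $\ker\sigma$, we have $\ker\sigma=\ker\eta$. We may then take $\eta=\sigma$, which gives $\eta\wedge\dbar\eta=0$, a contradiction.
\end{proof}

\subsection{Closed positive currents}
Recall that a function $\varphi$ is {\bf $\omega$-plurisubharmonic} if it is locally the sum of a smooth function and a plurisubharmonic function, and if $\omega+i\partial\dbar\varphi\geq0$. We use two standard facts about such a function $\psi$ when it is bounded; see \cite{BT} and \cite[Chapter III, \S3]{Demailly}. First, $d\psi$ has $L^2$ coefficients. Second,
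\begin{equation}\label{parts}
\int_X i\,\partial\psi\wedge\dbar\psi\wedge\Theta=-\int_X\psi\; i\partial\dbar\psi\wedge\Theta
\end{equation}
for every smooth closed $(n-1,n-1)$-form $\Theta$.

\begin{proposition}\label{unique}
The form $\omega$ is the only closed positive current in $\alpha$.
\end{proposition}

\begin{proof}
Any such current is $\omega+i\partial\dbar\varphi$ for an $\omega$-plurisubharmonic function $\varphi$. Constants are $\omega$-plurisubharmonic because $\omega\geq0$. Hence $\psi=\max\{\varphi,c\}$ is bounded and $\omega$-plurisubharmonic for every $c\in\R$. It suffices to show that each such $\psi$ is constant.

Put $T=\omega+i\partial\dbar\psi$. The positive measure $T\wedge\omega\wedge\kappa^{n-2}$ has mass $\alpha^2\cdot[\kappa]^{n-2}=0$, so
\begin{equation}\label{zero measure}
T\wedge\omega\wedge\kappa^{n-2}=0.
\end{equation}
As $\omega^2=0$, this says that $i\partial\dbar\psi\wedge\omega\wedge\kappa^{n-2}=0$. Now apply \eqref{parts} with $\Theta=\omega\wedge\kappa^{n-2}$. The integrand on the left is nonnegative, and locally on $U_\omega$ it is a positive multiple of $|\partial\psi\wedge\eta|^2\,\kappa^n$. Therefore
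\begin{equation}\label{first order}
\partial\psi=h\,\eta
\end{equation}
locally on $U_\omega$, for a locally square-integrable function $h$.

Next, choose a smooth local $\kappa$-orthonormal frame $\sigma_1,\ldots,\sigma_n$ of $(1,0)$-forms with $\sigma_1$ proportional to $\eta$. Write $T=i\sum T_{jk}\,\sigma_j\wedge\bar\sigma_k$, where $(T_{jk})$ is a positive semidefinite matrix of measures. Equation \eqref{zero measure} gives $\sum_{j\geq2}T_{jj}=0$. By positivity, $T_{jk}=0$ unless $j=k=1$. Thus $T\wedge\eta=0$, and since $\omega\wedge\eta=0$, we obtain
$$\eta\wedge\dbar\partial\psi=0.$$
On the other hand, \eqref{first order} gives
$$\eta\wedge\dbar\partial\psi=\eta\wedge\big(\dbar h\wedge\eta+h\,\dbar\eta\big)=h\;\eta\wedge\dbar\eta$$
in the sense of currents. Since $\omega$ is twisted almost everywhere, $h=0$ almost everywhere. As $U_\omega$ has full measure and $\psi$ is real, the $L^2$ form $d\psi$ vanishes on $X$. Hence $\psi$ is constant.
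\end{proof}

\subsection{Ergodicity}

\begin{proposition}\label{ergodic}
The foliation $\cF_\omega$ is ergodic, and almost every point of $X$ lies on a dense leaf.
\end{proposition}

\begin{proof}
Let $f$ be the indicator function of a Borel union of leaves, and put $T=f\omega$. In a flow box, both $f$ and $\omega$ are pulled back from a transversal of real dimension two. So $T$ is closed on $U_\omega$.

To see that $T$ is closed on $X$, let $t\geq 0$ be the trace of $\omega$ with respect to $\kappa$. Choose a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then
$$d\big(\chi(t/\epsilon)\,T\big)=\epsilon^{-1}\chi'(t/\epsilon)\,dt\wedge f\omega.$$
The right-hand side is supported in $\{\epsilon\leq t\leq 2\epsilon\}$, where $\omega=O(\epsilon)$. It is therefore uniformly bounded, and it tends to $0$ pointwise as $\epsilon\to0$. By dominated convergence, $dT=0$.

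Let $\gamma\in H^{1,1}(X,\R)$ be the class of $T$. By the Hodge decomposition, cup products can be computed with closed $L^2$ forms. Since $T\wedge T=T\wedge\omega=\omega\wedge\omega=0$ pointwise, the pairing $(\xi,\xi')\mapsto\xi\cdot\xi'\cdot[\kappa]^{n-2}$ vanishes on the span of $\alpha$ and $\gamma$. By the Hodge index theorem, this pairing has signature $(1,h^{1,1}-1)$ on $H^{1,1}(X,\R)$. Hence $\gamma=c\,\alpha$, and $c\geq0$ because $T$ is positive. Proposition \ref{unique}, applied to $(T+\omega)/(1+c)$, gives $T=c\,\omega$. Thus $f$ is constant almost everywhere, which proves ergodicity.

If $W\subset X$ is open and nonempty, the union of the leaves meeting $W$ is open and nonempty, so it has full measure. Intersecting these sets over a countable basis of the topology proves the last assertion.
\end{proof}

Lemma \ref{no foliation} and Propositions \ref{unique} and \ref{ergodic} together prove Theorem \ref{rigid}.

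\section{A semipositive form for each vector in $\R^g$}\label{Kuga section}

The varieties in this section are classical; see Kuga and Shimura \cite{KS}. We describe them explicitly, since we need their real coordinates.

\subsection{A compact Shimura curve}
Let $\cO\subset\Mat_2(\R)$ be the set of matrices
$$x=\begin{pmatrix}x_0+x_1\sqrt3& x_2+x_3\sqrt3\\ -x_2+x_3\sqrt3& x_0-x_1\sqrt3\end{pmatrix},\qquad x_0,x_1,x_2,x_3\in\Z.$$
It is a subring and a lattice in $\Mat_2(\R)$. It is stable under transposition and contains $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We have
$$\tr x=2x_0\quad\mbox{ and }\quad\det x=x_0^2+x_2^2-3(x_1^2+x_3^2).$$
The prime $3$ divides a nonzero sum of two squares to an even power, so $\det x\neq0$ for $x\neq0$. Hence $D=\cO\otimes\Q$ is a division algebra, with $D\otimes\R=\Mat_2(\R)$.

The elements of norm one in an order of an indefinite quaternion division algebra over $\Q$ form a discrete cocompact subgroup of $\mathrm{SL}_2(\R)$ \cite[Chapter 5]{Katok}. We set
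$$\Gamma=\{\gamma\in1+3\cO:\det\gamma=1\}.$$
This subgroup has finite index in the group of elements of norm one. It is torsion-free by Minkowski's lemma, applied to its action on $\cO\simeq\Z^4$. So $\Gamma$ acts freely on $\Hyp$, its nontrivial elements are hyperbolic, and $B=\Gamma\backslash\Hyp$ is a compact Riemann surface.

\subsection{The Kuga variety}
Fix $r\geq1$ and put $g=2r$. Stacking $r$ blocks of size $2\times2$, we view $\Lambda=\cO^r$ as a lattice in the space $\Mat_{g\times2}(\R)$. It is stable under right multiplication by $\Gamma$.

Write $M=(b\ \,a)$ for the matrix with columns $b,a\in\R^g$. We identify $\Hyp\times\Mat_{g\times2}(\R)$ with $\Hyp\times\C^g$ by the real-analytic diffeomorphism
$$(\tau,M)\mapsto(\tau,z),\qquad z=M\binom{\tau}{1}=a+b\tau.$$
The entries of $M$ are the {\bf Betti coordinates}. For $\lambda\in\Lambda$ and $\gamma\in\Gamma$, consider the transformation
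\begin{equation}\label{action}
(\tau,M)\mapsto\big(\gamma\tau,\ (M+\lambda)\gamma^{-1}\big).
\end{equation}
Put $j(\gamma,\tau)=\gamma_{21}\tau+\gamma_{22}$, so that $\gamma\binom\tau1=j(\gamma,\tau)\binom{\gamma\tau}1$. In complex coordinates, \eqref{action} reads
$$(\tau,z)\mapsto\left(\gamma\tau,\ \frac{z+\lambda\binom\tau1}{j(\gamma,\tau)}\right),$$
and so it is holomorphic. These transformations form a group $\Lambda\rtimes\Gamma$ which acts freely, properly discontinuously and cocompactly. The quotient is a compact complex manifold $\cA$ of dimension $g+1$. The coordinate $\tau$ induces a holomorphic submersion $\pi:\cA\to B$ whose fibers are complex tori. The equation $M=0$ defines a section, whose image we denote by $B_0$.

\subsection{The forms}
For a row vector $v\in\R^g$, put $z_v=vz$ and $(b_v\ \,a_v)=vM$. On $\Hyp\times\C^g$, define
\begin{equation}\label{definitions}
\omega_v=da_v\wedge db_v\quad\mbox{ and }\quad\eta_v=dz_v-b_v\,d\tau=da_v+\tau\,db_v.
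\end{equation}
The form $\eta_v$ has type $(1,0)$ and is linear in $v$. If $v$ runs through a basis of $\R^g$, the forms $\eta_v$ together with $d\tau$ are a frame for the $(1,0)$-forms.

\begin{proposition}\label{forms}
For nonzero $v\in\R^g$, the form $\omega_v$ descends to a real-analytic, closed, semipositive $(1,1)$-form on $\cA$, of rank one at every point. On the universal cover we have
\begin{equation}\label{key}
\omega_v=\frac{i}{2\Im\tau}\,\eta_v\wedge\bar\eta_v\quad\mbox{ and }\quad\eta_v\wedge\dbar\eta_v=-\,d\tau\wedge\omega_v.
\end{equation}
In particular, $\omega_v$ is twisted at every point of $\cA$.
\end{proposition}

\begin{proof}
The transformation \eqref{action} sends $vM\in\R^2$ to $(vM+v\lambda)\gamma^{-1}$. This affine map of $\R^2$ has determinant one, so $\omega_v$ is invariant. It is closed and real-analytic by its definition. The first identity in \eqref{key} follows from
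$$\eta_v\wedge\bar\eta_v=(\bar\tau-\tau)\,da_v\wedge db_v,$$
and it shows that $\omega_v$ is semipositive of type $(1,1)$ and of rank one.

For the second identity, note that
$$d\eta_v=d\tau\wedge db_v=\frac{d\tau\wedge(\eta_v-\bar\eta_v)}{\tau-\bar\tau}.$$
Taking the part of type $(1,1)$ gives $\dbar\eta_v=d\tau\wedge\bar\eta_v/(\bar\tau-\tau)$. Therefore
$$\eta_v\wedge\dbar\eta_v=-\frac{d\tau\wedge\eta_v\wedge\bar\eta_v}{\bar\tau-\tau}=-\,d\tau\wedge\omega_v.$$
This form has no zeros, as $d\tau$ and $\eta_v$ are everywhere independent.
\end{proof}

\subsection{Algebraicity}\label{algebraicity}
Let $\cS$ be the space of real symmetric $g\times g$ matrices. For $S\in\cS$, put
$$\theta_S=\sum_{j,k}S_{jk}\,da_j\wedge db_k.$$
Then $\omega_v=\theta_{v^\top v}$. The matrices $v^\top v$ span $\cS$, so each $\theta_S$ is a closed $(1,1)$-form on $\cA$.

Let $\cS_\Q\subset\cS$ consist of the matrices whose $2\times2$ blocks lie in $D$. Since $\Mat_r(D)\otimes\R=\Mat_g(\R)$ and $D$ is stable under transposition, we have $\cS_\Q\otimes\R=\cS$.

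\begin{lemma}\label{rational}
For $S\in\cS_\Q$, the class $[\theta_S]$ lies in $H^2(\cA,\Q)$.
\end{lemma}

\begin{proof}
Let $F$ be a fiber of $\pi$. The restriction of $\theta_S$ to $F$ is the translation-invariant form with values
$$\theta_S(M,M')=a^\top Sb'-b^\top Sa'=\tr\big(JM^\top SM'\big).$$
For $M,M'\in\Lambda$, the matrix $JM^\top SM'$ lies in $D$, so its trace is rational. Thus $[\theta_S]|_F$ is rational.

The map $(\tau,M)\mapsto(\tau,2M)$ induces an endomorphism $[2]$ of $\cA$ over $B$, and $[2]^*\theta_S=4\theta_S$. By the Leray spectral sequence, the kernel of the restriction $H^2(\cA,\R)\to H^2(F,\R)$ has a filtration whose graded pieces are subquotients of $H^1(B,R^1\pi_*\R)$ and $H^2(B,\R)$. On these pieces $[2]^*$ acts by $2$ and by $1$. So restriction to $F$ is injective on the eigenspace $\ker([2]^*-4)$. Both this eigenspace and the restriction map are defined over $\Q$, and it follows that $[\theta_S]$ is rational.
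\end{proof}

Let $\beta$ be the pullback to $\cA$ of a K\"ahler form of area one on $B$. With $I$ the identity matrix, set
\begin{equation}\label{kappa}
\kappa=\beta+\theta_I=\beta+\omega_{e_1}+\cdots+\omega_{e_g},
\end{equation}
where $e_1,\ldots,e_g$ is any orthonormal basis of $\R^g$. By \eqref{key}, this is a K\"ahler form. Its class is rational by Lemma \ref{rational}, so $\cA$ is projective by Kodaira's embedding theorem. Lemma \ref{rational} and the Lefschetz theorem on $(1,1)$-classes also give
\begin{equation}\label{NS}
[\omega_v]\in\NS(\cA)\otimes\R\quad\mbox{ for all }v\in\R^g.
\end{equation}

\section{Intersection numbers on linear sections}\label{intersection section}

Throughout this section, $X$ is a linear section of $\cA$ of dimension $n\geq2$. It is connected by the Lefschetz hyperplane theorem. We use the same letters for forms on $\cA$ and for their restrictions to $X$, and we put
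$$c_X=\frac{1}{g(g+1)}\int_X\kappa^n>0.$$

\subsection{The Gram determinant}

\begin{proposition}\label{numbers}
For all $u,v\in\R^g$, we have
\begin{align}
\int_X\omega_u\wedge\omega_v\wedge\kappa^{n-2}&=c_X\big(|u|^2|v|^2-\langle u,v\rangle^2\big),\label{uv}\\
\int_X\beta\wedge\omega_v\wedge\kappa^{n-2}&=c_X\,|v|^2.\label{betav}
\end{align}
\end{proposition}

\begin{proof}
The class of $X$ is a positive multiple of $[\kappa]^{g+1-n}$. Both sides of each identity scale by this multiple, so it suffices to treat $X=\cA$.

Choose the orthonormal basis in \eqref{kappa} so that $v=|v|e_1$ and $u=u_1e_1+u_2e_2$. Then $\eta_v\wedge\eta_u=|v|u_2\,\eta_{e_1}\wedge\eta_{e_2}$, and \eqref{key} gives
$$\omega_v=|v|^2\omega_{e_1}\quad\mbox{ and }\quad\omega_u\wedge\omega_v=|v|^2u_2^2\;\omega_{e_1}\wedge\omega_{e_2}.$$
Here $|v|^2u_2^2=|u|^2|v|^2-\langle u,v\rangle^2$. Each of the $g+1$ summands of $\kappa$ has square zero. If $\Omega$ denotes their product, then
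$$\kappa^{g+1}=(g+1)!\;\Omega\quad\mbox{ and }\quad\omega_{e_1}\wedge\omega_{e_2}\wedge\kappa^{g-1}=\beta\wedge\omega_{e_1}\wedge\kappa^{g-1}=(g-1)!\;\Omega.$$
Both identities follow.
\end{proof}

\subsection{Twisting on a linear section}

\begin{proposition}\label{twisted on X}
For each nonzero $v\in\R^g$, there is a proper closed analytic subset $Z_v\subset X$ such that $\omega_v|_X$ is nonzero and twisted at every point of $X\setminus Z_v$.
\end{proposition}

\begin{proof}
By \eqref{definitions}, the $2$-form $d\tau\wedge\eta_v=d\tau\wedge dz_v$ is holomorphic. The transformation \eqref{action} multiplies it by $j(\gamma,\tau)^{-3}$. The points at which its restriction to $X$ vanishes therefore form a closed analytic subset $Z_v\subset X$. The restriction of $\beta\wedge\omega_v$ to $X$ vanishes at every point of $Z_v$, so \eqref{betav} shows that $Z_v\neq X$.

At a point of $X\setminus Z_v$, the restrictions of $d\tau$ and $\eta_v$ are independent. The identities \eqref{key} persist under restriction to a complex submanifold, and they show that $\omega_v\neq0$ and $\eta_v\wedge\dbar\eta_v\neq0$ on $X$ at this point.
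\end{proof}

\begin{remark}\label{irrational}
For $v\neq 0$, no nonzero multiple of $[\omega_v|_X]$ is rational. Indeed, \eqref{uv} extends bilinearly to
$$\int_X\theta_S\wedge\theta_{S'}\wedge\kappa^{n-2}=c_X\big(\tr S\,\tr S'-\tr(SS')\big).$$
This pairing on $\cS$ is nondegenerate because $g\geq2$. So the map $S\mapsto[\theta_S|_X]$ is injective, and it is defined over $\Q$ by Lemma \ref{rational}. A nonzero rational class in its image thus comes from a nonzero element of $\cS_\Q$. Such a matrix has an invertible $2\times2$ block, whereas $v^\top v$ has rank one.
\end{remark}

\section{Holonomy along the zero section}\label{holonomy section}

We now give a topological obstruction to holomorphy, for linear sections that contain $B_0$.

\begin{proposition}\label{saddle}
Let $X$ be a linear section of dimension at least two that contains $B_0$, and put $\omega=\omega_v|_X$ for some $v\in\R^g$. Suppose that $B_0$ meets $U_\omega$. Then some holonomy germ of $\cF_\omega$ has an isolated fixed point of index $-1$.
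\end{proposition}

\begin{proof}
Along $\Hyp\times\{0\}$ we have $b_v=0$, and so $\eta_v=dz_v$. Hence the restriction of $\eta_v$ to $TX|_{B_0}$ is holomorphic in local coordinates. By hypothesis it is not identically zero, so the set $B_0^\circ=B_0\cap U_\omega$ is the complement of finitely many points of $B_0$. In particular, $B_0^\circ$ is connected and $\pi_1(B_0^\circ)\to\pi_1(B_0)=\Gamma$ is surjective.

On $U_\omega$ we have $da_v\wedge db_v\neq0$. The locally defined map $vM=(b_v\ \,a_v)$ is thus a submersion to $\R^2$, and its level sets are the plaques of $\cF_\omega$. Using the lifts of $B_0$ to $\Hyp\times\{0\}$, this map vanishes on $B_0^\circ$, so $B_0^\circ$ lies in a single leaf. By \eqref{action}, continuation along a loop in $B_0^\circ$ with image $\gamma\in\Gamma$ multiplies $vM$ on the right by $\gamma^{-1}$. The holonomy of the loop is therefore conjugate to the germ at $0$ of the linear map $\gamma^{\pm1}$ of $\R^2$, the sign depending on conventions.

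Take $\gamma$ to be the square of a nontrivial element of $\Gamma$, so that $\tr\gamma>2$. Then
$$\det(I-\gamma^{\pm1})=2-\tr\gamma<0.$$
Thus $0$ is an isolated fixed point, and its index is $-1$.
\end{proof}

\begin{lemma}\label{surface}
For $g=2$, there exist a linear section $X$ of dimension two containing $B_0$ and a vector $v\in\R^2$ such that $\omega_v|_X$ is nonzero at some point of $B_0$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $B_0$ in the threefold $\cA$. Choose an ample line bundle $H$, with class proportional to $[\kappa]$, such that $\mathcal I\otimes H$ is globally generated. Let $X$ be the zero scheme of a general section of $\mathcal I\otimes H$. By Bertini's theorem, $X$ is smooth away from $B_0$. The sections of $\mathcal I\otimes H$ generate the bundle $(\mathcal I/\mathcal I^2)\otimes H$, which has rank two on the curve $B_0$. The image of a general section in this bundle therefore has no zeros, and so $X$ is also smooth along $B_0$.

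At a point of $B_0$, the form $\omega_{e_1}+\omega_{e_2}$ has a one-dimensional kernel in $T\cA$. It cannot vanish on the tangent plane of $X$, so one of $v=e_1$ and $v=e_2$ has the required property.
\end{proof}

\section{Proofs of the main theorems}\label{final section}

\subsection{Proof of Theorem \ref{family}}
Fix a nonzero $v\in\R^g$. By Proposition \ref{forms}, the form $\omega_v|_X$ is real-analytic, closed and semipositive, and its square is zero. Its class lies in $\NS(X)\otimes\R$ by \eqref{NS}, and it is nonzero by \eqref{betav}. Since $X$ is connected, the set $Z_v$ of Proposition \ref{twisted on X} has measure zero. So Theorem \ref{rigid} applies and gives properties (1), (3) and (4). Formula \eqref{Gram} is \eqref{uv}. \qed

\subsection{Proof of Theorem \ref{main}}
We take $g=2$, so that $\cA$ is a threefold.

For $n=2$, let $X$ and $v$ be given by Lemma \ref{surface}, and put $\omega=\omega_v|_X$. Theorem \ref{family} gives all assertions except (2). Proposition \ref{saddle} gives a holonomy germ with an isolated fixed point of index $-1$.

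For $n\geq3$, let $X=\cA\times\mathbb{P}^{n-3}$, and let $\omega$ be the pullback of $\omega_v$ for any $v\neq0$. By Proposition \ref{forms} and \eqref{NS}, this form is real-analytic, closed and semipositive, with square zero and class in $\NS(X)\otimes\R$. It has no zeros and is twisted at every point. Theorem \ref{rigid} gives (1), (3) and (4). The holonomy germs of $\cF_\omega$ are those of $\cF_{\omega_v}$. So Proposition \ref{saddle}, applied to $\cA$ itself, again gives one with an isolated fixed point of index $-1$.

It remains to prove (2) in both cases. A homeomorphism taking $\cF_\omega$ to a holomorphic foliation would conjugate this germ to a holomorphic germ $f:(\C,0)\to(\C,0)$. The index of an isolated fixed point is invariant under topological conjugacy. For $f$, it equals the order of vanishing of $f(w)-w$ at $w=0$, which is positive. This contradiction completes the proof. \qed

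\end{document}
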